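\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ha}{\mathsf{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The integrated density of surface states]{Bounded variation of the integrated density of surface states in the continuum}
\author{Claude}
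\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the density of surface states of $-\Delta+gV$ on $\R^d$, where $V$ is a bounded stationary potential supported near a linear subspace. Kostrykin and Schrader asked whether this distribution is a measure when $V$ is of alloy type. We prove that it is, for almost every coupling constant $g$, in all dimensions and codimensions and for every compactly supported single-site distribution, including Bernoulli. Moreover, the negative part of the measure is absolutely continuous. No coupling is exceptional if the potential is repulsive or if the codimension is at least five. At an arbitrary coupling, the required estimate holds up to a logarithm, and for potentials of Poisson type it holds without loss away from zero energy. The proof reduces the problem to the reflection of grazing waves, which we estimate by averaging over the frequency at a fixed angle of incidence.
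\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting surface states}
Let $d=n+m$ with $n,m\geq 1$, and write $x=(y,t)\in\R^n\times\R^m$. Let $(\Omega,\PP)$ be a probability space with a measure preserving action $(\tau_i)_{i\in\Z^n}$. By a \emph{surface potential} we mean a bounded, jointly measurable, real-valued function $V=V_\omega(x)$ such that, for some $a>0$,
\begin{align*}
V_{\tau_i\omega}(y,t)=V_\omega(y+i,t),\qquad V_\omega(y,t)=0\quad\mbox{for }|t|\geq a.
\end{align*}
The standard example is the alloy-type potential
\begin{align}\label{alloy}
V_\omega(y,t)=\sum_{i\in\Z^n}q_i(\omega)u(y-i,t),
\end{align}
where $u\in L^\infty_{\rm comp}(\R^d)$ is real and the $q_i$ are bounded, independent and identically distributed real random variables. Set $H_0=-\Delta$, $H=-\Delta+V$ and $Q=[0,1]^n$. The \emph{density of surface states} is the distribution
\begin{align}\label{def mu}
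\mu_V(f):=\EE\int_{Q\times\R^m}\big(f(H)-f(H_0)\big)(x,x)\,\rd x,\quad f\in C_c^\infty(\R).
\end{align}
It measures the change in the number of states per unit surface area. If the action is ergodic, it is also the almost sure limit of the corresponding finite volume quantities. Its primitive $N_V$, normalized to vanish near $-\infty$, is the \emph{integrated} density of surface states.

On $(-\infty,0)$, the distribution $\mu_V$ is a positive measure, see e.g.\ \cite{KW06}. In the bulk spectrum $[0,\infty)$, it is a difference of two infinite quantities, and it is not clear that it assigns a mass to an interval. Englisch, Kirsch, Schr\"oder and Simon \cite{EKSS88,EKSS90}, who introduced the notion for interfaces between two random media, showed that it is a distribution of order at most three. The order was lowered by Chahrour \cite{Cha99} on the lattice and by Kostrykin and Schrader \cite{KS00} in the continuum. In \cite{KS01}, Kostrykin and Schrader proved that $N_V$ is a locally integrable function for alloy-type potentials. They asked (after Theorem 1 there) whether $N_V$ has locally bounded variation, that is, whether $\mu_V$ is a measure. The difficulty they point out is that surface states and surface ``holes'' may alternate and make $N_V$ oscillate rapidly. The question is recorded again in the survey of Kirsch and Metzger \cite{KM07}. For the connection with time delay we refer to Schulz-Baldes \cite{SB16}.

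\subsection{Bounded variation}
Our main result answers the question for almost every coupling constant. It does not use independence, or any regularity of the law of $V$. In codimensions one and two we ask that $V$ should rarely be negligible on large regions:
\begin{enumerate}
\item[(A)] There exists $\varphi\in C_c^\infty(\R^d)$ such that $\EE L^{2n+1}<\infty$, where
\begin{align*}
L(\omega):=\inf\Big\{|y'|:\,\Big|\int_{\R^d}V_\omega(y,t)\varphi(y-y',t)\,\rd x\Big|>1\Big\}.
\end{align*}
\end{enumerate}
We call $V$ \emph{subcritical} if $-\Delta+V\geq-\epsilon_0\Delta$ almost surely, for some constant $\epsilon_0>0$. This is the case if $V\geq 0$. By Hardy's inequality, it is also the case if $m\geq 3$ and $a^2\|V\|_\infty<(m-2)^2/4$.

\begin{theorem}\label{thm main}
Let $V$ be a surface potential. If $m\leq 2$, assume {\rm (A)}. Then, for almost every $g\in\R$, the distribution $\mu_{gV}$ is a signed Radon measure whose negative part is absolutely continuous. Moreover,
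\begin{enumerate}
\item[(a)] this holds for every $g$ such that $gV$ is subcritical;
\item[(b)] if $m\geq 5$, it holds for every $g$, and $\mu_{gV}\geq-C\,\rd E$ on $(-\infty,E_0)$, with $C$ depending only on $n,m,a,E_0$.
\end{enumerate}
\end{theorem}

The function $N_{gV}$ is then the sum of a nondecreasing function and a locally absolutely continuous one. In other words, the surface holes have a density. Since every nonzero potential of the form \eqref{alloy} satisfies (A) (see Appendix \ref{appendix examples}), we obtain the following.

\begin{corollary}\label{cor alloy}
Let $V$ be given by \eqref{alloy}. Then $N_{gV}$ has locally bounded variation for almost every $g\in\R$, for every $g$ with $gV\geq 0$, and for every $g$ if $m\geq 5$.
\end{corollary}

\begin{remark}
Neither $u$ nor $q_0$ needs to have a fixed sign, and $q_0$ may be a Bernoulli variable. Corollary \ref{cor alloy} falls short of a complete answer to the question in \cite{KS01} in two respects: we do not know whether the null set of couplings can be removed when $m\leq 4$, and we do not treat unbounded $u$.
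\end{remark}

\subsection{Results at every coupling}
A distribution is a measure if and only if it is locally bounded in terms of $\|f\|_\infty$. At an exceptional coupling, this bound can fail at most by a logarithm.

\begin{theorem}\label{thm log}
There exists $N=N(d)$ such that, for every surface potential $V$ and every bounded open interval $K$,
\begin{align}\label{log bound}
|\mu_V(f)|\lesssim\|f\|_\infty\ln\Big(2+\frac{\|f\|_{C^N}}{\|f\|_\infty}\Big),\quad 0\neq f\in C_c^\infty(K).
\end{align}
In particular, $N_V\in W^{s,1}_{\rm loc}(\R)$ for all $s<1$.
\end{theorem}

The logarithm can be removed for a class of amorphous surfaces. We call a surface potential \emph{stable under dilations} if it is stationary under all translations of $\R^n$ and if, for each $\ell\in(1,2]$, there is a jointly $\R^n$-stationary pair $(V',V'')$, with the marginal laws of $V$ and $V(\ell\,\cdot)$, such that
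\begin{align}\label{stable}
\EE\int_{Q\times\R^m}|V'-V''|\,\rd x\lesssim\ell-1.
\end{align}

\begin{theorem}\label{thm dilation}
If $V$ is stable under dilations, then $\mu_{gV}$ is a signed Radon measure on $\R\setminus\{0\}$ for every $g\in\R$.
\end{theorem}

\begin{example}\label{example Poisson}
Let $\{y_i\}$ be a homogeneous Poisson process in $\R^n$, let $u$ be a compactly supported real function of bounded variation on $\R^d$, and let $\Phi:\R\to\R$ be bounded and Lipschitz with $\Phi(0)=0$. Then $V=\Phi(\sum_iu(y-y_i,t))$ is stable under dilations (see Appendix \ref{appendix examples}). In particular, Theorem \ref{thm dilation} applies to wells of arbitrary depth on a Poisson union of balls.
\end{example}

\subsection{Overview of the proof}
If we cut off the integral in \eqref{def mu} at $|t|\asymp T$, we obtain a signed measure $\mu^T$. It is enough to bound $\mu^T$ from \emph{below}, uniformly in $T$, by a locally integrable function. Since the spectral measure of $H$ is positive, we may discard any part of it that we cannot compute.

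The averaged resolvent is a Fourier multiplier in the variable $k$ dual to $y$. We discard the region $|t|<a$, the energies $E<|k|^2$, and the singular part of the spectral measure at fixed $k$. What remains is described by free waves with normal momentum
\begin{align}\label{kappa}
\kappa:=(E-|k|^2)^{1/2}>0
\end{align}
and by one averaged reflection coefficient $S_j(k,E)$, $|S_j|\leq 1$, for each spherical harmonic in $t$. For $m=1$, the negative part of $\mu^T$ on $[0,E_0]$ is essentially bounded by
\begin{align}\label{overview}
\sum_j\int_0^{E_0}\int_{|k|^2<E}\frac{|S_j(k,E)-1|}{\kappa^2}\,\rd k\,\rd E.
\end{align}
If we only use $|S_j|\leq 1$, this diverges logarithmically at $\kappa=0$, that is, at grazing incidence. This is the origin of Theorem \ref{thm log}. In higher codimension, the centrifugal barrier removes the divergence for all but finitely many harmonics, and for all of them if $m\geq 5$.

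For the remaining harmonics, $|S_j-1|^2$ is bounded by a factor that vanishes at $\kappa=0$, times $1+\im M_j(k,E)$, where $M_j$ is a matrix element of the averaged resolvent. The function $M_j$ is a Herglotz function of $E$, but this does not control it near the threshold $E=|k|^2$. We therefore move along the rays
\begin{align}\label{rays}
k=\lambda\xi,\quad E=\lambda^2,\quad g=b\lambda,\qquad|\xi|<1,
\end{align}
on which the angle of incidence is constant. It turns out that $\lambda M_j$ is a Herglotz function of $\lambda$, and that it is bounded at imaginary $\lambda$ \emph{uniformly in the angle}. This gives the convergence of \eqref{overview} after integration over $g$. In the subcritical case, $g$ can be kept fixed along the rays.

\subsection{Relation to earlier methods}
Making the coupling constant proportional to the frequency is an idea of Denisov \cite{Den08}, who used the resulting hyperbolic pencils to study the absolutely continuous spectrum for decaying potentials. Here the pencil acts on the probability space and also carries the tangential momentum, and the main point is the uniformity up to grazing incidence (Lemma \ref{lemma imaginary}). The one-sided estimates in Section \ref{sect lower} are a form of Wigner's causality bound \cite{Wig55}. The fibration in Section \ref{sect fibres} is standard, see e.g.\ \cite{DS21}. Dilations are a familiar means of differentiating the scattering phase \cite{Rob94}; in Section \ref{sect dilation} we combine them with a version of the Birman--Solomyak formula \cite{BS75}. For the regularity of the bulk density of states of Poisson models, see \cite{Tip94}.

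\subsection{Outline of the paper}
Section \ref{sect prelim} introduces the truncation, the fibre operators and the Bessel function estimates that we need. The coefficients $S_j$ are constructed in Section \ref{sect reflection} and used in Section \ref{sect lower} to bound $\mu^T$ from below. Section \ref{sect rays} contains the averaging argument. Theorems \ref{thm main} and \ref{thm log} are proved in Section \ref{sect proof}, and Theorem \ref{thm dilation} in Section \ref{sect dilation}. The two appendices treat the Bessel functions and the examples.

\subsection*{Notation}
The symbol $A\lesssim B$ stands for $A\leq CB$. We fix $E_0\geq 1$ and set $\kappa_0:=E_0^{1/2}$. Unless stated otherwise, constants may depend on $n,m,a,E_0$ and the law of $V$, but never on $T,k,E$. Inner products and dual pairings are linear in the second argument. A Herglotz function is a holomorphic function on the upper half plane with nonnegative imaginary part. We write $\langle s\rangle:=1+|s|$ and
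\begin{align*}
\beta(s):=\min(s,s^{-1}),\qquad\Lambda(s):=\ln^{-2}(\e+s^{-1}),\qquad s>0.
\end{align*}

\section{Preliminaries}\label{sect prelim}

\subsection{Truncation}
Fix $c\geq\|V\|_\infty$. If $\langle E\rangle^df(E)$ is bounded on $[-c,\infty)$, then $f(H)$ has a continuous integral kernel, and
\begin{align}\label{kernel bound}
|f(H)(x,x)|\lesssim\sup_{E\geq-c}\langle E\rangle^d|f(E)|,
\end{align}
with a constant depending only on $c,d$, see \cite[Sect.\ B.7]{Sim82}. We use the norms
\begin{align*}
\|f\|_{(N)}:=\max_{0\leq p\leq N}\sup_{E\geq-c}\langle E\rangle^N|f^{(p)}(E)|.
\end{align*}

\begin{lemma}\label{lemma decay}
There exists $N=N(d)$ such that
\begin{align*}
|(f(H)-f(H_0))(x,x)|\lesssim\langle t\rangle^{-m-1}\|f\|_{(N)}.
\end{align*}
\end{lemma}

\begin{proof}
We use finite speed of propagation, as in \cite{CGT82}. By \eqref{kernel bound} we may assume that $R:=|t|-a-1\geq 1$. Let $F(\lambda):=f(\lambda^2-c)$, and let $\eta\in C_c^\infty(-1,1)$ be even and equal to one on $[-1/2,1/2]$. Write $F=F_1+F_2$ with $\widehat{F_1}(s)=\eta(s/R)\widehat F(s)$. For $|s|\leq R$, the operators $\cos(s\sqrt{H+c})$ and $\cos(s\sqrt{H_0+c})$ agree on functions supported in $B(x,1)$. Hence the kernels of $F_1(\sqrt{H+c})$ and $F_1(\sqrt{H_0+c})$ agree at $(x,x)$. If $N$ is large enough, then
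\begin{align*}
\sup_\lambda\langle\lambda\rangle^{2d}|F_2(\lambda)|\lesssim\sum_{p\leq 2d}\int_{|s|\geq R/2}|\widehat F^{(p)}(s)|\,\rd s\lesssim R^{-m-1}\|f\|_{(N)},
\end{align*}
and \eqref{kernel bound} takes care of $F_2$.
\end{proof}

Thus \eqref{def mu} converges absolutely whenever $\|f\|_{(N)}<\infty$, and $|\mu_V(f)|\lesssim\|f\|_{(N)}$. For $T\geq 2a$ and $r\geq 0$, we set
\begin{align*}
\chi_T(r)&:=\frac1T\int_T^{2T}\mathbf{1}\{r\leq T'\}\,\rd T',\\
\mu^T(f)&:=\EE\int_{Q\times\R^m}\chi_T(|t|)\big(f(H)-f(H_0)\big)(x,x)\,\rd x.
\end{align*}
Then $\mu^T$ is a signed Radon measure, and Lemma \ref{lemma decay} gives
\begin{align}\label{truncation}
|\mu_V(f)-\mu^T(f)|\lesssim T^{-1}\|f\|_{(N)}.
\end{align}

\subsection{Fibre operators}\label{sect fibres}
We translate $V$ by an independent vector that is uniformly distributed in $Q$. This affects neither $\mu_V$, nor (A), nor subcriticality. We may therefore assume that $V_\omega(y,t)=\mathcal{V}(\tau_y\omega,t)$, where $(\tau_y)_{y\in\R^n}$ is a measurable, measure preserving action. Passing to the $\sigma$-algebra generated by the potential, we may also assume that $L^2(\Omega)$ is separable. Let $P=(P_1,\ldots,P_n)$ be the self-adjoint generators, defined by $\e^{\I y\cdot P}F=F\circ\tau_y$.

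Set $\cH:=L^2(\Omega\times\R^m)$ and $\nabla v:=(\I Pv,\nabla_tv)$. Let $\cH^1$ be the domain of $\nabla$, with the graph norm, and let $\cH^{-1}$ be its dual. The self-adjoint operators
\begin{align*}
H(k):=(P+k)^2-\Delta_t+\mathcal{V},\quad k\in\R^n,
\end{align*}
have the common form domain $\cH^1$. The unitary map $F(\omega,y,t)\mapsto F(\tau_{-y}\omega,y,t)$, followed by the Fourier transform in $y$, carries the operator $H$ on $L^2(\Omega\times\R^d)$ to $\int^\oplus H(k)\,\rd k$. The first of these two maps fixes functions that do not depend on $\omega$. Hence, if $\iota:L^2(\R^m)\to\cH$ is the inclusion, then $\EE f(H)$ is the Fourier multiplier with symbol $\iota^*f(H(k))\iota$. For $f\geq 0$ this yields
\begin{align}\label{fibre trace}
\EE\int_{Q\times\R^m}\chi_Tf(H)(x,x)\,\rd x=\int_{\R^n}\tr\big(\chi_T^{1/2}\iota^*f(H(k))\iota\chi_T^{1/2}\big)\frac{\rd k}{(2\pi)^n}.
\end{align}
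If $V$ is subcritical, then $H(k)\geq\epsilon_0((P+k)^2-\Delta_t)$ for almost every $k$, and by continuity of the forms for every $k$. In particular,
\begin{align}\label{subcritical fibre}
\langle v,H(0)v\rangle\geq\epsilon_0\|\nabla v\|^2,\quad v\in\cH^1.
\end{align}

\subsection{Bessel functions}
Let $\Ha_\nu=J_\nu+\I Y_\nu$ be the Hankel function of the first kind, with $\nu\in\{0,\frac12,1,\frac32,\ldots\}$. We recall that $|J_\nu|\leq 1$ on $(0,\infty)$. Define
\begin{align*}
I_\nu(\kappa,T):=\kappa^2\int_a^\infty\chi_T(r)\Ha_\nu(\kappa r)^2r\,\rd r,\qquad\gamma_\nu(\kappa):=\frac{2}{\pi a|\Ha_\nu(\kappa a)|^2}.
\end{align*}
The following estimates are proved in Appendix \ref{appendix Bessel}.

\begin{lemma}\label{lemma Bessel}
Let $0<\kappa\leq\kappa_0$ and $T\geq 2a$. With constants depending only on $a,\kappa_0$,
\begin{align}
|\im I_\nu|&\leq C\langle\nu\rangle^4\min(\kappa T,1),\label{Bessel im}\\
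-\re I_\nu&\geq B_\nu(\kappa)-C\langle\nu\rangle^4\min(\kappa T,1),\label{Bessel re}\\
|\im I_0|&\lesssim\kappa+\beta(\kappa T),\label{Bessel zero}
\end{align}
where $B_\nu\geq 0$, and $B_\nu(\kappa)\gtrsim\Gamma(\nu)^2(\kappa a)^{2-2\nu}$ for $\nu\geq\frac12$. Moreover,
\begin{align}\label{gamma bounds}
\gamma_0(\kappa)\lesssim\Lambda(\kappa),\qquad\gamma_{1/2}(\kappa)+\gamma_1(\kappa)\lesssim\kappa.
\end{align}
\end{lemma}

\section{Averaged reflection coefficients}\label{sect reflection}
Let $\{\Theta_j\}$ be an orthonormal basis of $L^2(\mathbb{S}^{m-1})$ consisting of real spherical harmonics of degrees $l_j$, and set $\nu_j:=|l_j+\frac m2-1|$. For $m=1$ there are two such functions, one even and one odd, and $\nu_j=\frac12$ for both. Define the isometries
\begin{align*}
\iota_j:L^2(a,\infty)\to\cH,\quad(\iota_j\psi)(\omega,t):=\mathbf{1}\{|t|>a\}|t|^{\frac{1-m}{2}}\psi(|t|)\Theta_j(t/|t|).
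\end{align*}
Their ranges are mutually orthogonal. By the trace theorem,
\begin{align*}
\langle\delta_j,v\rangle:=(\iota_j^*v)(a)=a^{\frac{m-1}{2}}\,\EE\int_{\mathbb{S}^{m-1}}v(\cdot,a\vartheta)\Theta_j(\vartheta)\,\rd\vartheta
\end{align*}
defines an element $\delta_j\in\cH^{-1}$. We set
\begin{align}\label{def M}
M_j(k,z):=\langle\delta_j,(H(k)-z)^{-1}\delta_j\rangle,\quad z\notin\R.
\end{align}
This is a Herglotz function of $z$. For each $k$, it therefore has a finite boundary value $M_j(k,E):=M_j(k,E+\I0)$ at almost every $E$.

In the rest of this section we fix $j,k$ and write $\nu=\nu_j$, $M=M_j$. Let
\begin{align*}
h:=-\partial_r^2+(\nu^2-\tfrac14)r^{-2}+|k|^2,\quad r>a.
\end{align*}
For $z\notin\R$, let $G_D(r,r';z)$ be the Green function of $h$ with Dirichlet condition at $a$, and let $\phi(r;z)$ be the square integrable solution of $h\phi=z\phi$ with $\phi(a;z)=1$.

\begin{lemma}\label{lemma Krein}
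For $\im z>0$, the operator $\iota_j^*(H(k)-z)^{-1}\iota_j$ has the kernel
\begin{align}\label{Krein}
G(r,r';z)=G_D(r,r';z)+M(k,z)\phi(r;z)\phi(r';z).
\end{align}
Moreover,
\begin{align}\label{flux}
\im M(k,z)\geq|M(k,z)|^2\im\phi'(a;z).
\end{align}
\end{lemma}

\begin{proof}
1. Since $P$ annihilates constants and $\mathcal{V}$ vanishes for $|t|\geq a$, we have $H(k)\iota_j\psi=\iota_jh\psi$ for $\psi\in C_c^\infty(a,\infty)$. Let $v_z:=(H(k)-z)^{-1}\delta_j$. Then $\iota_j^*v_z$ is a square integrable solution of $(h-z)\iota_j^*v_z=0$, so that
\begin{align}\label{projection of v}
\iota_j^*v_z=M(k,z)\phi(\cdot\,;z).
\end{align}
Consequently,
\begin{align*}
\im M=\im z\,\|v_z\|^2\geq|M|^2\im z\int_a^\infty|\phi|^2\,\rd r=|M|^2\im\phi'(a),
\end{align*}
where the last step is an integration by parts.

2. For $\psi\in C_c^\infty(a,\infty)$, the function $p:=\iota_j^*(H(k)-z)^{-1}\iota_j\psi$ is square integrable and solves $(h-z)p=\psi$. Hence $p=G_D\psi+p(a)\phi$. By \eqref{projection of v} with $\overline z$ in place of $z$,
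\begin{align*}
p(a)=\langle v_{\overline z},\iota_j\psi\rangle=M(k,z)\int_a^\infty\phi(r';z)\psi(r')\,\rd r'.
\end{align*}
This proves \eqref{Krein}.
\end{proof}

For almost every $E>|k|^2$, with $\kappa$ as in \eqref{kappa}, we define
\begin{align}\label{def S}
S_j(k,E):=-\frac{\overline{\Ha_\nu(\kappa a)}}{\Ha_\nu(\kappa a)}\big(1+2\I\gamma_\nu(\kappa)M_j(k,E)\big).
\end{align}
We also introduce the positive measure $\rho_{j,k}$ and the functions $p_j$, $D_j$ given by
\begin{gather*}
\rho_{j,k}(f):=\tr\big(\chi_T^{1/2}\iota_j^*f(H(k))\iota_j\chi_T^{1/2}\big),\\
p_j(\kappa):=\frac12\int_a^\infty\chi_T(r)J_\nu(\kappa r)^2r\,\rd r,\qquad D_j(k,E):=\re\big[(S_j-1)I_\nu(\kappa,T)\big].
\end{gather*}

\begin{proposition}\label{prop S}
For almost every $E>|k|^2$ we have $|S_j|\leq 1$ and
\begin{align}\label{S bound}
|S_j-1|^2\leq 2(1-\re S_j)\lesssim\gamma_\nu(\kappa)(1+\im M_j(k,E)),
\end{align}
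with a constant depending only on $a$. Moreover, for $f\geq 0$,
\begin{align}\label{channel density}
\rho_{j,k}(f)\geq\int_{|k|^2}^\infty f(E)\Big(p_j(\kappa)+\frac{D_j(k,E)}{4\kappa^2}\Big)\rd E,
\end{align}
and the integrand is nonnegative.
\end{proposition}

\begin{proof}
1. Write $S=S_j$ and $\gamma=\gamma_\nu(\kappa)$. As $z\to E+\I0$, the functions $\phi$ and $G_D$ converge locally uniformly to
\begin{align*}
\phi(r)&=\frac{\sqrt r\,\Ha_\nu(\kappa r)}{\sqrt a\,\Ha_\nu(\kappa a)},\\
G_D(r,r)&=\frac{\I\pi}{2}r\Big(J_\nu(\kappa r)\Ha_\nu(\kappa r)-\frac{J_\nu(\kappa a)}{\Ha_\nu(\kappa a)}\Ha_\nu(\kappa r)^2\Big).
\end{align*}
The Wronskian relation $(J_\nu Y_\nu'-J_\nu'Y_\nu)(s)=2/(\pi s)$ gives $\im\phi'(a)=\gamma$. Thus \eqref{flux} becomes $\gamma|M|^2\leq\im M$, and therefore
\begin{align}\label{defect}
0\leq 1-|S|^2=4\gamma(\im M-\gamma|M|^2)\leq 4\gamma\im M.
\end{align}
We can rewrite \eqref{def S} as
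\begin{align}\label{S minus 1}
S-1=-\frac{2J_\nu(\kappa a)}{\Ha_\nu(\kappa a)}-\frac{4\I M}{\pi a\Ha_\nu(\kappa a)^2}.
\end{align}
Since $|J_\nu|\leq 1$, this implies $|S-1|^2\lesssim\gamma+\gamma^2|M|^2\leq\gamma(1+\im M)$. Now \eqref{S bound} follows from \eqref{defect} and the identity $2(1-\re S)=|S-1|^2+1-|S|^2$.

2. The operator $\im(\iota_j^*(H(k)-z)^{-1}\iota_j)$ is nonnegative and has the continuous kernel $\im G(r,r';z)$. Hence
\begin{align*}
\int_\R\im\frac{1}{E-z}\,\rd\rho_{j,k}(E)=\int_a^\infty\chi_T(r)\im G(r,r;z)\,\rd r.
\end{align*}
By Fatou's theorem, the density of the absolutely continuous part of $\rho_{j,k}$ is $\pi^{-1}$ times the boundary value of the right hand side. By \eqref{Krein} and \eqref{S minus 1},
\begin{align*}
\frac1\pi\im G(r,r;E+\I0)=\frac r2J_\nu(\kappa r)^2+\frac r4\re\big[(S-1)\Ha_\nu(\kappa r)^2\big]
\end{align*}
for almost every $E>|k|^2$. Dropping the rest of the positive measure $\rho_{j,k}$ gives \eqref{channel density}.
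\end{proof}

\section{Lower bounds for the truncated density}\label{sect lower}
We call $j$ \emph{critical} if $\nu_j\leq 1$. The set $\cC$ of critical indices is finite, and it is empty if $m\geq 5$.

\begin{proposition}\label{prop lower}
Let $T\geq 2a$, and let $R_j(k,E)$ be either of the two functions
\begin{align}
R_j&=\min(\kappa T,1),\label{R1}\\
R_j&=\Lambda(\kappa)(1+\im M_j(k,E))+\beta(\kappa T).\label{R2}
\end{align}
Then $\mu^T\geq-w_T(E)\,\rd E$ on $(-\infty,E_0)$, where
\begin{align}\label{def w}
w_T(E):=C\,\mathbf{1}\{0<E<E_0\}\Big(1+\sum_{j\in\cC}\int_{|k|^2<E}\frac{R_j(k,E)}{\kappa^2}\,\rd k\Big)
\end{align}
and $C$ depends only on $n,m,a,E_0$.
\end{proposition}

\begin{proof}
1. Let $0\leq f\in C_c^\infty(-\infty,E_0)$. By \eqref{fibre trace} and the orthogonality of the ranges of the $\iota_j$,
\begin{align*}
\EE\int_{Q\times\R^m}\chi_Tf(H)(x,x)\,\rd x\geq\int_{\R^n}\sum_j\rho_{j,k}(f)\frac{\rd k}{(2\pi)^n}.
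\end{align*}
The corresponding quantity for $H_0$ can be computed by separation of variables in the region $|t|>a$. It equals
\begin{align*}
\int_0^\infty f(E)\Big(c_{n,m}a^mE^{\frac d2-1}+\int_{|k|^2<E}\Big(p_*(\kappa)+\sum_jp_j(\kappa)\Big)\frac{\rd k}{(2\pi)^n}\Big)\rd E,
\end{align*}
where the first term comes from $|t|<a$, and $p_*=0$ for $m\geq 2$. For $m=1$, the even free wave is a cosine, whereas $J_{1/2}$ is a sine, and so
\begin{align*}
p_*(\kappa)=\frac{1}{\pi\kappa}\int_a^\infty\chi_T(r)\cos(2\kappa r)\,\rd r,\qquad|p_*(\kappa)|\lesssim\frac{\kappa+\beta(\kappa T)}{\kappa^2}.
\end{align*}
For both choices of $R_j$ we have $\kappa+\beta(\kappa T)\lesssim R_j$. Furthermore, $E^{\frac d2-1}\lesssim 1$ and $\int_{|k|^2<E}\kappa^{-1}\rd k\lesssim E^{\frac{n-1}{2}}\lesssim 1$. In view of \eqref{channel density}, it is thus enough to show that
\begin{align}\label{to show}
\sum_{j\notin\cC}\min(D_j,0)\geq-C\kappa,\qquad D_j\geq-CR_j\quad\mbox{for }j\in\cC.
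\end{align}

2. We have
\begin{align}\label{D split}
D_j=(1-\re S_j)(-\re I_\nu)-\im S_j\,\im I_\nu,\quad\nu=\nu_j.
\end{align}
Since $\frac12|S_j-1|^2\leq 1-\re S_j\leq|S_j-1|$, the bounds \eqref{Bessel im}, \eqref{Bessel re} yield
\begin{align}\label{quadratic}
D_j\geq\tfrac12B_\nu(\kappa)|S_j-1|^2-C\langle\nu\rangle^4\min(\kappa T,1)|S_j-1|.
\end{align}
If $j\notin\cC$, then $\nu\geq\frac32$. Minimizing the right hand side over $|S_j-1|$, we find
\begin{align*}
D_j\geq-C\langle\nu\rangle^8\Gamma(\nu)^{-2}(\kappa a)^{2\nu-2}\geq-C\kappa\,\langle\nu\rangle^8\Gamma(\nu)^{-2}(\kappa_0a)^{2\nu-3}.
\end{align*}
The number of $j$ with $\nu_j=\nu$ grows at most polynomially in $\nu$. Summation over $j$ therefore gives the first bound in \eqref{to show}.

3. Let $j\in\cC$. For the choice \eqref{R1}, the second bound in \eqref{to show} follows from \eqref{quadratic} and $|S_j-1|\leq 2$. Consider now \eqref{R2}. If $\nu\in\{\frac12,1\}$, then by \eqref{quadratic}, \eqref{S bound} and \eqref{gamma bounds},
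\begin{align*}
-D_j\lesssim|S_j-1|\lesssim\kappa^{1/2}(1+\im M_j)^{1/2}\lesssim\Lambda(\kappa)(1+\im M_j).
\end{align*}
If $\nu=0$, we insert \eqref{Bessel re} and \eqref{Bessel zero} into \eqref{D split} and get
\begin{align*}
-D_j\lesssim(1-\re S_j)+\kappa+\beta(\kappa T)\lesssim\Lambda(\kappa)(1+\im M_j)+\beta(\kappa T),
\end{align*}
again by \eqref{S bound} and \eqref{gamma bounds}.
\end{proof}

\section{Averaging along rays}\label{sect rays}
In this section we assume (A) if $m\leq 2$, and we fix $j\in\cC$. We write $\delta=\delta_j$ and denote by $M^g$ the function \eqref{def M} for the potential $gV$.

\begin{proposition}\label{prop average}
The function
\begin{align*}
\mathcal{M}(g):=\int_0^{E_0}\int_{|k|^2<E}\frac{\Lambda(\kappa)}{\kappa^2}\im M^g(k,E)\,\rd k\,\rd E
\end{align*}
is locally integrable on $\R\setminus\{0\}$. It is finite at every $g\neq 0$ for which $gV$ is subcritical.
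\end{proposition}

\subsection{The pencil}
Let $\xi\in\R^n$, $|\xi|<1$, $\theta:=(1-|\xi|^2)^{1/2}$ and $\epsilon\in(0,1]$. Let $b_0,b\in\R$ be such that $b_0V$ is subcritical; we allow $b_0=0$. For $\lambda\in\C$, consider the bounded operators $\cA(\lambda):\cH^1\to\cH^{-1}$ given by
\begin{align*}
\cA(\lambda)&:=(P+\lambda\xi)^2-\Delta_t+(b_0+b\lambda)\mathcal{V}-\lambda^2-\I\epsilon\lambda\\
&\phantom{:}=A_0+\lambda A_1-\theta^2\lambda^2-\I\epsilon\lambda,
\end{align*}
where $A_0:=P^2-\Delta_t+b_0\mathcal{V}$ and $A_1:=2\xi\cdot P+b\mathcal{V}$. Both $A_0$ and $A_1$ are symmetric, and $A_0\geq 0$ by \eqref{subcritical fibre}.

\begin{lemma}\label{lemma Herglotz}
The operator $\cA(\lambda)$ is invertible for $\im\lambda\geq 0$, $\lambda\neq 0$. For every $\sigma>0$,
\begin{align}\label{Herglotz bound}
\int_\sigma^{2\sigma}\im M^{b_0+b\lambda}(\lambda\xi,\lambda^2+\I\epsilon\lambda)\,\rd\lambda\leq\frac{5\pi}{2}\sigma\,|\langle\delta,\cA(\I\sigma)^{-1}\delta\rangle|.
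\end{align}
\end{lemma}

\begin{proof}
For such $\lambda$ and $v\in\cH^1$,
\begin{align}\label{dissipative}
\im\langle v,\lambda^{-1}\cA(\lambda)v\rangle=-\frac{\im\lambda}{|\lambda|^2}\langle v,A_0v\rangle-(\theta^2\im\lambda+\epsilon)\|v\|^2\leq-\epsilon\|v\|^2.
\end{align}
We also have $\re\langle v,\cA(\lambda)v\rangle\geq\frac12\|\nabla v\|^2-C_\lambda\|v\|^2$. Together, these two inequalities bound $\|v\|_{\cH^1}^2$ by a multiple of $|\langle v,\cA(\lambda)v\rangle|$, and the Lax--Milgram lemma gives the invertibility.

The function $F(\lambda):=\lambda\langle\delta,\cA(\lambda)^{-1}\delta\rangle$ is thus holomorphic in the upper half plane and continuous up to $\R\setminus\{0\}$. With $v=\lambda\cA(\lambda)^{-1}\delta$ we have $\overline{F(\lambda)}=\langle v,\lambda^{-1}\cA(\lambda)v\rangle$. By \eqref{dissipative}, $F$ is a Herglotz function, and hence
\begin{align*}
\int_\R\frac{\sigma\im F(\lambda)}{\lambda^2+\sigma^2}\,\rd\lambda\leq\pi\im F(\I\sigma).
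\end{align*}
For $\lambda>0$ we have $F(\lambda)=\lambda M^{b_0+b\lambda}(\lambda\xi,\lambda^2+\I\epsilon\lambda)$. Since $\sigma\lambda/(\lambda^2+\sigma^2)\geq 2/5$ on $[\sigma,2\sigma]$, we obtain \eqref{Herglotz bound}.
\end{proof}

\subsection{Estimate at imaginary frequency}

\begin{lemma}\label{lemma imaginary}
Fix $b_0$ as above and $c_0>0$. Then
\begin{align*}
|\langle\delta,\cA(\I\sigma)^{-1}\delta\rangle|\lesssim 1,
\end{align*}
uniformly over $|\xi|<1$, $\epsilon\in(0,1]$, $\sigma\in(0,\kappa_0]$ and all $b\in\R$ with $|b_0+\I\sigma b|\geq c_0$.
\end{lemma}

\begin{proof}
1. Set $v:=\cA(\I\sigma)^{-1}\delta$, $\zeta:=b_0+\I\sigma b$ and $\alpha:=\theta^2\sigma^2+\epsilon\sigma$, so that $0<\alpha\lesssim 1$. We have $\cA(\I\sigma)=A_0+\I\sigma A_1+\alpha$. Pairing the equation with $v$, taking real parts and using \eqref{subcritical fibre}, we get
\begin{align}\label{energy}
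\mathcal{E}:=\|\nabla v\|^2+\alpha\|v\|^2\lesssim|\langle\delta,v\rangle|.
\end{align}
The lemma will therefore follow from
\begin{align}\label{trace claim}
|\langle\delta,v\rangle|\lesssim 1+\mathcal{E}^{1/2}.
\end{align}
If $m\geq 3$, this is a consequence of the trace theorem and Hardy's inequality in the variable $t$. From now on, let $m\leq 2$.

2. Consider the stationary function $U_\omega(y,t):=v(\tau_y\omega,t)$. Almost surely, it belongs to $H^1_{\rm loc}(\R^d)$, its gradient is $(\nabla v)(\tau_y\omega,t)$, and it is a weak solution of
\begin{align}\label{realization}
-\Delta U+2\sigma\xi\cdot\nabla_yU+(\zeta V_\omega+\alpha)U=\widetilde\delta,
\end{align}
where $\widetilde\delta$ is the deterministic measure $a^{\frac{m-1}{2}}\Theta_j(\vartheta)\,\rd y\,\rd\vartheta$ on $\{t=a\vartheta\}$. To obtain \eqref{realization}, one tests $\cA(\I\sigma)v=\delta$ against $\int F(\tau_{-y}\omega)\psi(y,t)\,\rd y$, with $F\in L^\infty(\Omega)$ and $\psi$ in a countable dense set of test functions.

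Let $\varphi$ be as in (A). For $i\in\Z^n$, set $Z_i:=(i+(-R,R)^n)\times B(0,R)$. We choose $R>a+1$ so large that $\varphi(y-y',t)$ is supported in $Z_i$ whenever $|y'-i|_\infty\leq 1$. Let $U_i$ be the mean of $U$ over $Z_i$, and put
\begin{align*}
X_i:=1+\|\nabla U\|_{L^2(Z_i)}+\alpha\|U\|_{L^2(Z_i)}.
\end{align*}
By stationarity and since $\alpha^2\lesssim\alpha$,
\begin{align}\label{second moment}
\EE X_i^2\lesssim 1+\mathcal{E}.
\end{align}
Poincar\'e's inequality gives $\|U-U_i\|_{L^2(Z_i)}\lesssim X_i$. As neighboring cells overlap, it follows that
\begin{align}\label{neighbours}
|U_i-U_{i'}|\lesssim X_i+X_{i'}\quad\mbox{if }|i-i'|=1.
\end{align}

3. By the definition of $L$, there exists $y'$ with $|y'|\leq L+1$ such that the function $\psi(y,t):=\varphi(y-y',t)$ satisfies $|\int V_\omega\psi|>1$. Choose $i_*\in\Z^n$ with $|y'-i_*|_\infty\leq 1$. Testing \eqref{realization} against $\psi$ and using $|\zeta|\geq c_0$, we obtain $|\int V_\omega\psi U|\lesssim X_{i_*}$. Hence
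\begin{align*}
|U_{i_*}|\leq\Big|\int V_\omega\psi U\Big|+\Big|\int V_\omega\psi(U-U_{i_*})\Big|\lesssim X_{i_*}.
\end{align*}
Summing \eqref{neighbours} along a shortest lattice path from $0$ to $i_*$, we conclude that
\begin{align*}
|U_0|\lesssim\sum_{i\in\Z^n}\mathbf{1}\{|i|_\infty\leq L+2\}X_i.
\end{align*}
By (A) and Markov's inequality, $\PP(L+2\geq|i|_\infty)\lesssim\langle i\rangle^{-2n-1}$. Thus Cauchy--Schwarz and \eqref{second moment} imply
\begin{align*}
\EE|U_0|\lesssim(1+\mathcal{E})^{1/2}\sum_{i\in\Z^n}\langle i\rangle^{-n-\frac12}\lesssim 1+\mathcal{E}^{1/2}.
\end{align*}
Finally, by stationarity and the trace theorem in $Z_0$,
\begin{align*}
|\langle\delta,v\rangle|=\Big|\EE\int_{Q\times\R^m}U\,\rd\widetilde\delta\Big|\lesssim\EE\|U\|_{H^1(Z_0)}\lesssim\EE(|U_0|+X_0).
\end{align*}
This proves \eqref{trace claim}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop average}]
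1. Substitute $E=\lambda^2$, $k=\lambda\xi$. Then $\kappa=\lambda\theta$ and
\begin{align}\label{change of variables}
\frac{\rd k\,\rd E}{\kappa^2}=2\lambda^{n-1}\rd\lambda\,\frac{\rd\xi}{\theta^2},\qquad\Lambda(\kappa)\lesssim\Lambda(\theta),\qquad\int_{|\xi|<1}\frac{\Lambda(\theta)}{\theta^2}\,\rd\xi<\infty.
\end{align}
The last integral converges because $\theta^2\asymp 1-|\xi|$. We decompose $(0,\kappa_0]$ into the intervals $(\sigma,2\sigma]$ with $\sigma=\kappa_0/2,\kappa_0/4,\ldots$. By Fatou's lemma,
\begin{align}\label{Fatou}
\mathcal{M}(g)\lesssim\liminf_{\epsilon\to0}\sum_\sigma\sigma^{n-1}\int_{|\xi|<1}\frac{\Lambda(\theta)}{\theta^2}\int_\sigma^{2\sigma}\im M^g(\lambda\xi,\lambda^2+\I\epsilon\lambda)\,\rd\lambda\,\rd\xi.
\end{align}
Suppose $g\neq 0$ and $gV$ is subcritical. Lemmas \ref{lemma Herglotz} and \ref{lemma imaginary}, with $b_0=g$ and $b=0$, bound the inner integral by $C\sigma$. Since $\sum_\sigma\sigma^n<\infty$, we get $\mathcal{M}(g)<\infty$.

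2. Let $0<g_1<g_2$. We now take $b_0=0$ and substitute $g=b\lambda$ at fixed $\lambda\in[\sigma,2\sigma]$, as in \eqref{rays}. If $g_1\leq|g|\leq g_2$, then $g_1/2\leq\sigma|b|\leq g_2$. Lemma \ref{lemma Herglotz} and Lemma \ref{lemma imaginary} with $c_0=g_1/2$ give
\begin{align*}
&\int_{g_1\leq|g|\leq g_2}\int_\sigma^{2\sigma}\im M^g(\lambda\xi,\lambda^2+\I\epsilon\lambda)\,\rd\lambda\,\rd g\\
&\qquad\leq 2\sigma\int_{g_1/2\leq\sigma|b|\leq g_2}\int_\sigma^{2\sigma}\im M^{b\lambda}(\lambda\xi,\lambda^2+\I\epsilon\lambda)\,\rd\lambda\,\rd b\lesssim\sigma,
\end{align*}
uniformly in $\xi,\epsilon,\sigma$. Integrating \eqref{Fatou} over $g_1\leq|g|\leq g_2$ and applying Fatou's lemma once more completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm main} and \ref{thm log}}\label{sect proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
The case $g=0$ is trivial. For $g\neq 0$, we apply Proposition \ref{prop lower} to $gV$, with the choice \eqref{R2}. The only term in \eqref{def w} that depends on $T$ is
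\begin{align*}
\int_{|k|^2<E}\frac{\beta(\kappa T)}{\kappa^2}\,\rd k=E^{\frac n2-1}\int_{|\xi|<1}\frac{\beta(\theta T\sqrt E)}{\theta^2}\,\rd\xi\lesssim E^{\frac n2-1}\Big(1+\int_0^\infty\beta(s)\frac{\rd s}{s}\Big).
\end{align*}
Here we treated $\theta\geq 1/2$ and $\theta<1/2$ separately, and used that the radial part of $\rd\xi$ is bounded by $C\theta\,\rd\theta$ in the second region. Thus $w_T\leq w$ for all $T$, where $w$ vanishes outside $(0,E_0)$ and is given there by
\begin{align*}
w(E):=C\Big(1+\sum_{j\in\cC}\Big(E^{\frac n2-1}+\int_{|k|^2<E}\frac{\Lambda(\kappa)}{\kappa^2}\big(1+\im M_j^g(k,E)\big)\rd k\Big)\Big).
\end{align*}
By \eqref{change of variables} and Proposition \ref{prop average}, the function $w$ is integrable for almost every $g$, and whenever $gV$ is subcritical. If $m\geq 5$, then $\cC$ is empty and $w\leq C$ for every $g$.

In each of these cases, we let $T\to\infty$ and use \eqref{truncation}. It follows that $\mu_{gV}+w\,\rd E$ is a nonnegative distribution on $(-\infty,E_0)$, and hence a positive Radon measure. So $\mu_{gV}$ is a signed Radon measure there, with negative part at most $w\,\rd E$. Finally, we let $E_0$ run through the positive integers and take the union of the exceptional null sets.
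\end{proof}

\begin{proof}[Proof of Theorem \ref{thm log}]
1. Choose $E_0>\sup K$. We apply Proposition \ref{prop lower} with \eqref{R1}. Integrating first in $E$ and then in $k$, we find
\begin{align*}
\|w_T\|_1\lesssim 1+\int_0^{\kappa_0}\min(\kappa T,1)\frac{\rd\kappa}{\kappa}\lesssim\ln(2+T).
\end{align*}
Fix $f_0\in C_c^\infty(-\infty,E_0)$ with $\mathbf{1}_K\leq f_0\leq 1$. The measure $\mu^T+w_T\,\rd E$ is positive on $(-\infty,E_0)$, and $|\mu^T(f_0)|\lesssim 1$ by Lemma \ref{lemma decay}. Hence, for $f\in C_c^\infty(K)$,
\begin{align*}
|\mu^T(f)|\leq\|f\|_\infty\big(\mu^T(f_0)+2\|w_T\|_1\big)\lesssim\|f\|_\infty\ln(2+T).
\end{align*}
Combining this with \eqref{truncation} and taking $T=2a+\|f\|_{C^N}/\|f\|_\infty$ yields \eqref{log bound}.

2. Let $\psi\in C_c^\infty(\R)$, and let $\Delta_p$, $p\geq 0$, be the inhomogeneous Littlewood--Paley projections on $\R$. If $\|h\|_\infty\leq 1$, then $f=\psi\Delta_ph$ satisfies $\|f\|_\infty\lesssim 1$ and $\|f\|_{C^N}\lesssim 2^{Np}$. By \eqref{log bound} and duality, $\|\Delta_p(\psi\mu_V)\|_1\lesssim 1+p$. Hence $\psi\mu_V$ belongs to the Besov space $B^{s-1}_{1,1}$ for $0<s<1$, and $N_V$ belongs locally to $B^s_{1,1}=W^{s,1}$.
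\end{proof}

\section{Proof of Theorem \ref{thm dilation}}\label{sect dilation}

\begin{lemma}\label{lemma Lipschitz}
Let $V,W$ be jointly $\R^n$-stationary surface potentials, both bounded by $c$. If $f\in C^\infty(\R)$ vanishes on $[E_0,\infty)$, then
\begin{align*}
|\mu_W(f)-\mu_V(f)|\leq C\|f'\|_\infty\,\EE\int_{Q\times\R^m}|W-V|\,\rd x,
\end{align*}
where $C$ depends only on $c,d,E_0$.
\end{lemma}

\begin{proof}
Set $H^s:=-\Delta+V+s(W-V)$. In view of \eqref{kernel bound}, it suffices to prove that
\begin{align}\label{Birman Solomyak}
\mu_W(f)-\mu_V(f)=\int_0^1\EE\int_{Q\times\R^m}(W-V)(x)f'(H^s)(x,x)\,\rd x\,\rd s.
\end{align}
First let $f(E)=\e^{-rE}$ with $r>0$. By Duhamel's formula,
\begin{align*}
\partial_s\e^{-rH^s}(x,x)=-\int_0^r\int_{\R^d}\e^{-r'H^s}(x,x')(W-V)(x')\e^{-(r-r')H^s}(x',x)\,\rd x'\,\rd r'.
\end{align*}
We take the expectation and integrate over $x\in Q\times\R^m$. The Gaussian upper bound for the heat kernel ensures absolute convergence. By stationarity, the expected integrand depends on $y,y'$ only through $y-y'$. We may thus integrate over $x'\in Q\times\R^m$ and $x\in\R^d$ instead. The semigroup property then gives \eqref{Birman Solomyak}.

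For general $f$, write $f(E)=\e^{-E}\psi(\e^{-E})$ for $E\geq-c$, with $\psi\in C^\infty([0,\e^c])$, and approximate $\psi$ in $C^N$ by polynomials. This approximates $f$ by linear combinations of exponentials in the norm $\|\cdot\|_{(N)}$. Both sides of \eqref{Birman Solomyak} are continuous in this norm, by Lemma \ref{lemma decay} and \eqref{kernel bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm dilation}]
Since $gV$ is also stable under dilations, we may assume $g=1$. Let $h\in C_c^\infty(-\infty,E_0)$ and $f(E):=-\int_E^\infty h$. The operator $-\Delta+\ell^2V(\ell\,\cdot)$ is conjugate to $\ell^2H$ by a dilation. Rescaling the kernels and the variable $t$ in \eqref{def mu}, and using stationarity in $y$, we obtain
\begin{align*}
\mu_{\ell^2V(\ell\,\cdot)}(f)=\ell^n\mu_V(f(\ell^2\,\cdot)).
\end{align*}
Lemma \ref{lemma Lipschitz}, applied to the pair $(V',\ell^2V'')$, and \eqref{stable} now show that
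\begin{align*}
|\ell^n\mu_V(f(\ell^2\,\cdot))-\mu_V(f)|\lesssim(\ell-1)\|h\|_\infty.
\end{align*}
Dividing by $\ell-1$ and letting $\ell\to1$, we get $|n\mu_V(f)+2\mu_V(Eh)|\lesssim\|h\|_\infty$. Lemma \ref{lemma Lipschitz} with $W=0$ gives $|\mu_V(f)|\lesssim\|h\|_\infty$. Hence $|\mu_V(Eh)|\lesssim\|h\|_\infty$. As $E_0$ is arbitrary, the distribution $E\mu_V$ is a signed Radon measure on $\R$.
\end{proof}

\appendix

\section{Proof of the Bessel function estimates}\label{appendix Bessel}

\begin{proof}[Proof of Lemma \ref{lemma Bessel}]
1. Nicholson's formula \cite[13.73]{Wat44} states that
\begin{align*}
|\Ha_\nu(s)|^2=\frac{8}{\pi^2}\int_0^\infty K_0(2s\sinh r)\cosh(2\nu r)\,\rd r,\quad s>0.
\end{align*}
In particular, $|\Ha_0(s)|^2\leq|\Ha_{1/2}(s)|^2=2/(\pi s)$. For $\nu\geq\frac12$ we have $\cosh(2\nu r)\geq\frac12(2\sinh r)^{2\nu-1}\cosh r$. Since $\int_0^\infty K_0(r)r^{2\nu-1}\rd r=2^{2\nu-2}\Gamma(\nu)^2$, see \cite[13.21]{Wat44}, a change of variables gives
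\begin{align}\label{Hankel lower}
|\Ha_\nu(s)|^2\geq\frac{\Gamma(\nu)^2}{2\pi^2}\Big(\frac2s\Big)^{2\nu},\quad\nu\geq\tfrac12.
\end{align}
This implies the second bound in \eqref{gamma bounds}. The first holds because $\Ha_0$ has no positive zeros and $|\Ha_0(s)|\sim\frac2\pi\ln(1/s)$ as $s\to0$. We define
\begin{align*}
B_\nu(\kappa):=\int_{\kappa a}^{2\kappa a}|\Ha_\nu(s)|^2s\,\rd s.
\end{align*}
The stated lower bound for $B_\nu$ also follows from \eqref{Hankel lower}.

2. By the addition theorems \cite{CK}, the number $\frac{\I\pi}{2}J_\nu(s)\Ha_\nu(s)$ is an eigenvalue of the integral operator with kernel $\frac{\I}{4}\Ha_0(s|\vartheta-\vartheta'|)$ on $\mathbb{S}^1$ if $\nu$ is an integer, and of the one with kernel $\e^{\I s|\vartheta-\vartheta'|}/(4\pi|\vartheta-\vartheta'|)$ on $\mathbb{S}^2$ otherwise. Schur's test therefore gives, uniformly in $\nu$,
\begin{align}\label{product}
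J_\nu(s)^2+|J_\nu(s)Y_\nu(s)|\lesssim 1+s^{-1/2}.
\end{align}

3. Set $X:=\langle\nu\rangle^2+2\kappa_0a$. The function $\psi(s):=\sqrt s\,\Ha_\nu(s)$ solves $\psi''+(1-q)\psi=0$ with $q(s)=(\nu^2-\frac14)s^{-2}$, and it is asymptotic to $\e^{\I s}$ times a constant of modulus $\sqrt{2/\pi}$. Since $\int_X^\infty|q|\leq 1$, the Volterra equation at infinity gives $|\psi|+|\psi'|\lesssim 1$ on $[X,\infty)$. From $(\e^{\I s}(\psi'-\I\psi))'=\e^{\I s}q\psi$ we then get $|\psi'-\I\psi|\lesssim X/s$, and so $|\psi'^2+\psi^2|\lesssim X/s$ there. A differentiation shows that
\begin{align*}
2\psi^2=\big(s(\psi'^2+\psi^2)-sq\psi^2-\psi\psi'\big)'.
\end{align*}
Consequently,
\begin{align}\label{tail}
\Big|\int_X^{s_1}\Ha_\nu(s)^2s\,\rd s\Big|\lesssim X,\quad s_1\geq X.
\end{align}

4. By definition, $I_\nu$ is the average of $\int_{\kappa a}^{s_1}\Ha_\nu(s)^2s\,\rd s$ over $s_1\in[\kappa T,2\kappa T]$. We split this integral at $s_2:=\min(s_1,X)$ and note that $s_2\geq 2\kappa a$. The part over $[s_2,s_1]$ is present only if $\kappa T\geq 1/2$, and it is bounded by \eqref{tail}. On $[\kappa a,s_2]$ we use
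\begin{align*}
-\re\Ha_\nu^2=|\Ha_\nu|^2-2J_\nu^2,\qquad\im\Ha_\nu^2=2J_\nu Y_\nu.
\end{align*}
The term $|\Ha_\nu|^2$ contributes at least $B_\nu(\kappa)$. By \eqref{product}, the other terms contribute at most $C(s_2^2+s_2^{3/2})\lesssim X^2\min(\kappa T,1)$ in absolute value. This proves \eqref{Bessel im} and \eqref{Bessel re}.

5. For $\nu=0$, we have
\begin{align*}
\Psi(s_1):=\int_0^{s_1}2J_0(s)Y_0(s)s\,\rd s=s_1^2(J_0Y_0+J_1Y_1)(s_1).
\end{align*}
Hankel's asymptotic expansion gives $\Psi(s_1)=-\pi^{-1}\sin(2s_1)+\mathcal{O}(s_1^{-1})$ for $s_1\geq 1$. Together with \eqref{product}, it shows that $|\Psi(s_1)|\lesssim s_1$ for all $s_1>0$. Hence $|\Psi(\kappa a)|\lesssim\kappa$, and the average of $\Psi$ over $[\kappa T,2\kappa T]$ is $\mathcal{O}(\beta(\kappa T))$. This proves \eqref{Bessel zero}.
\end{proof}

\section{Proof of Corollary \ref{cor alloy} and Example \ref{example Poisson}}\label{appendix examples}

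\subsection{Proof of Corollary \ref{cor alloy}}
We may assume that $V$ is not almost surely zero. Then there exists $\varphi\in C_c^\infty(\R^d)$ such that $p:=\PP(|\int V\varphi|>1)>0$. If the integer $R$ is large compared with the supports of $u$ and $\varphi$, the events
\begin{align*}
\Big\{\Big|\int V_\omega(y,t)\varphi(y-y',t)\,\rd x\Big|>1\Big\},\quad y'\in R\Z^n,
\end{align*}
are independent, and each has probability $p$. Hence $\PP(L>s)\leq(1-p)^{c's^n}$ for some $c'>0$ and all $s\geq 1$. Thus (A) holds, and Theorem \ref{thm main} applies.

\subsection{Details of Example \ref{example Poisson}}
Let $\varrho$ be the intensity of the process, and set $u_\ell:=u(\ell\,\cdot)$. The field $V(\ell\,\cdot)$ is of the same form as $V$, with $u_\ell$ in place of $u$ and with intensity $\varrho\ell^n$. We realize it as
\begin{align*}
V'':=\Phi\Big(\sum_iu_\ell(y-y_i,t)+\sum_iu_\ell(y-y_i',t)\Big),
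\end{align*}
where $\{y_i'\}$ is an independent Poisson process of intensity $\varrho(\ell^n-1)$. Then
\begin{align*}
\EE\int_{Q\times\R^m}|V-V''|\,\rd x\leq\varrho\,\mathrm{Lip}(\Phi)\big(\|u_\ell-u\|_1+(\ell^n-1)\|u_\ell\|_1\big).
\end{align*}
Since $u$ has compact support and bounded variation, $\|u_\ell-u\|_1\lesssim\ell-1$. This gives \eqref{stable}.

\end{document}
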